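\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\newcommand{\LL}{\mathbfcal{L}}

\begin{document}

\title{A short proof that the Hobby-McKenzie filter is prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the join of two non-Hobby-McKenzie
varieties is non-Hobby-McKenzie. It rests on a chain rule for $\{0,1\}$-valued
derivations of a free algebra. We also give a three-element counterexample to a
lemma on which the earlier proof of this theorem depends.
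\end{abstract}

\maketitle

\section{Introduction}

Garcia and Taylor~\cite{GT} studied Maltsev conditions as filters in the lattice
$\LL$ of interpretability types of varieties, and asked which of the classical
ones are prime. Primeness means that the join of two varieties satisfies the
condition only if one of the two already does. Several such results are known for
idempotent or linear varieties, see \cite{BS,O,VW}. In the whole of $\LL$,
Gyenizse, Mar\'oti and Z\'adori~\cite{GMZ} proved that congruence permutability
is prime, and Bodor, Gyenizse, Mar\'oti and Z\'adori~\cite{BGMZ1} did the same
for the existence of a Taylor term.

This note concerns the Hobby-McKenzie varieties, which by Kearnes and
Kiss~\cite{KK} are those satisfying a non-trivial congruence identity. The main
theorem of Bodor, Gyenizse, Mar\'oti and Z\'adori in~\cite{BGMZ2} states that
their types form a prime filter in $\LL$. Their argument, the only earlier one
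that we know, analyses the polymorphisms of a quotient of a free relational
structure and extends them to a disjoint union of powers of the two-element
semilattice. It then uses an infinite power and a gadget construction to make
this union independent of the variety.

We prove the theorem, for arbitrary varieties, directly from the definition of a
Hobby-McKenzie term. To a variety we attach semilattices $H_u$ of derivations.
By the chain rule, for \emph{every} semilattice $N$ the disjoint union of the
semilattices $\Hom(H_u,N)$ carries an algebra of the variety. Given two
varieties, we choose $N$ so that each of these semilattices is either trivial or
isomorphic to $N$. After taking enough copies, the two varieties act on the same
structure. No connectivity lemmas, descriptions or extensions of polymorphisms,
or gadgets are needed.

The proof also repairs the earlier one. Powers of the two-element semilattice do
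not suffice in general: Lemma~5.1 and Corollary~5.2 in the arXiv version
of~\cite{BGMZ2}, from which the theorem is deduced there, fail for a variety
generated by a three-element algebra. See Proposition~\ref{counter}.

Several of our ingredients come from \cite{BGMZ1,BGMZ2}. These are the plan of
finding one disjoint union of semilattices compatible in both varieties, the use
of $\{0,1\}$-valued maps on the blocks of a free algebra as coordinates, and the
final multiplication by a discrete structure. Our definition of a derivation
takes the decomposition formula of \cite[Lemma~4.1]{BGMZ2} as an axiom.
Compatible semilattice operations were related to Hobby-McKenzie terms earlier,
in the theory of rectangulation in~\cite{KK}. The new steps are to use the
additive structure of $H_u$, to let $N$ vary, and to obtain a trivial component
from a third free generator.

Section~2 contains the definitions and a classical lemma. In Section~3 we prove
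two facts about semilattices, and in Section~4 we construct algebras from
derivations. Section~5 gives the proof of the theorem, followed by the
counterexample.

\section{Preliminaries}

\subsection{Varieties and interpretability}

A variety $\var V$ \emph{interprets} in a variety $\var W$ if there is a clone
homomorphism from the clone of $\var V$ to that of $\var W$. Identifying
varieties that interpret in each other gives the lattice $\LL$. If $\var V_1$ and
$\var V_2$ have disjoint signatures, the join of their types is the type of the
variety $\var V_1\vee\var V_2$ defined by the identities of both. Thus a member
of $\var V_1\vee\var V_2$ is a set carrying an algebra of $\var V_1$ and an
algebra of $\var V_2$. A proper filter of $\LL$ is \emph{prime} if its complement
is closed under binary joins.

\subsection{Semilattices}

A \emph{semilattice} here is a commutative monoid $(N;+,0)$ satisfying $a+a=a$,
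and homomorphisms preserve $+$ and $0$. It is \emph{trivial} if $N=\{0\}$. In a
semilattice, a sum is $0$ only if all of its summands are $0$. We regard
$\{0,1\}$ as a semilattice, so $1+1=1$. The homomorphisms from $H$ to $N$ form a
semilattice $\Hom(H,N)$ under pointwise addition.

\subsection{Hobby-McKenzie varieties}

A term $t$ is \emph{idempotent} in $\var V$ if $\var V$ satisfies
$t(x,\dots,x)=x$.

\begin{definition}\label{HMdef}
An $n$-ary idempotent term $t$ is a \emph{Hobby-McKenzie term} of $\var V$ if for
each non-empty $I\subseteq\{1,\dots,n\}$ there are $w,w'\in\{x,y\}^n$ such that
$\var V$ satisfies $t(w)=t(w')$, while $w_i=x$ for all $i\in I$ and $w'_i=y$ for
some $i\in I$. A variety with such a term is a \emph{Hobby-McKenzie variety}.
\end{definition}

The types of these varieties form a proper filter of $\LL$, the
\emph{Hobby-McKenzie filter}, see~\cite{HM,KK}. Trivial varieties are
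Hobby-McKenzie.

The next lemma is a form of \cite[Lemma~9.5]{HM}. We include the standard proof,
whose composition trick goes back to Taylor~\cite{T}.

\begin{lemma}\label{chi}
Let $\var V$ be a non-Hobby-McKenzie variety, and let $B$ be the set of its
idempotent terms in $x,y$, taken modulo the identities of $\var V$. There is a
map $\chi\colon B\to\{0,1\}$ such that $\chi(x)=0$, $\chi(y)=1$, and for every
idempotent term $s(x,y_1,\dots,y_n)$,
\begin{equation}\label{eq:chi}
\chi\bigl(s(x,y,\dots,y)\bigr)=\sum_{i=1}^n\chi\bigl(s(x,x,\dots,y,\dots,x)\bigr),
\end{equation}
where the $i$-th summand has $y$ in the place of $y_i$ and $x$ elsewhere.
\end{lemma}

\begin{proof}
By the compactness of $\{0,1\}^B$, it is enough to treat finitely many terms $s$.
Modulo $\var V$, these all arise from one idempotent term $t$ by substituting
variables for variables. Indeed, two idempotent terms $s$ and $s'$ both arise in
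this way from
$s(s'(x_{11},\dots,x_{1\ell}),\dots,s'(x_{k1},\dots,x_{k\ell}))$.

Let $t$ be $m$-ary. As it is not a Hobby-McKenzie term, there is a non-empty
$I\subseteq\{1,\dots,m\}$ such that, for $w\in\{x,y\}^m$, the element $t(w)$ of
$B$ determines whether $y\in\{w_j: j\in I\}$. Put $\chi(t(w))=1$ when this is the
case, and let $\chi$ be $0$ on the rest of $B$. Idempotency gives $\chi(x)=0$ and
$\chi(y)=1$. If $s=t(v_1,\dots,v_m)$ with $v_j\in\{x,y_1,\dots,y_n\}$, then the
$i$-th summand in \eqref{eq:chi} is $1$ exactly when $y_i\in\{v_j:j\in I\}$, and
the left side is $1$ exactly when this holds for some $i$.
\end{proof}

\section{Bundles of semilattices}

A \emph{bundle} is a disjoint union of semilattices, called its
\emph{components}. It is \emph{compatible} in an algebra on the same set if the
basic operations preserve the relation
\[
\{(a,b,a+b): a \text{ and } b \text{ lie in the same component}\}.
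\]
Equivalently, each term operation $t$ maps each product of components into one
component, and satisfies $t(a+b)=t(a)+t(b)$ for tuples $a,b$ in that product. A
bundle is \emph{compatible in a variety} if it is compatible in some member of
the variety.

\begin{lemma}\label{easy}
If a bundle with a non-trivial component is compatible in $\var V$, then
$\var V$ is not a Hobby-McKenzie variety.
\end{lemma}

\begin{proof}
Let $N$ be a component with $0\neq e\in N$, and let $t$ be an $n$-ary idempotent
term. Since $t(0,\dots,0)=0$, the term $t$ induces a homomorphism $N^n\to N$. Let
$I$ be the set of those $i$ for which $t(0,\dots,e,\dots,0)\neq0$, with $e$ in
position $i$. By additivity, a tuple $w\in\{0,e\}^n$ has $t(w)\ne0$ if and only
if $w_i=e$ for some $i\in I$. As $t(e,\dots,e)=e$, the set $I$ is non-empty.
Every identity of the kind that Definition~\ref{HMdef} requires for $I$ fails at
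$x=0$, $y=e$.
\end{proof}

The second lemma is an instance of the Eilenberg swindle.

\begin{lemma}\label{swindle}
For every set $\mathcal H$ of non-trivial semilattices there is a non-trivial
semilattice $N$ such that $\Hom(H,N)\cong N$ for all $H\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $P=\prod_{(H,k)\in\mathcal H\times\omega}H$. Let $N$ be the semilattice,
under pointwise addition, of the maps $P\to\{0,1\}$ that are homomorphisms in
each coordinate when the other coordinates are fixed. It has a non-zero element,
namely the map whose value is $1$ exactly at the tuples with no zero entry.

For $H\in\mathcal H$, we may identify $\Hom(H,N)$ with the semilattice of the
maps $H\times P\to\{0,1\}$ that are homomorphisms in each coordinate. Since $H$
occurs infinitely often as a factor of $P$, the product $H\times P$ is $P$ with
its factors reindexed. Hence $\Hom(H,N)\cong N$.
\end{proof}

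\section{Free algebras and derivations}

In this section $\var V$ is a non-Hobby-McKenzie variety, and $\alg F$ is its
free algebra on $x,y,z$. Let $a\mapsto\bar a$ be the endomorphism of $\alg F$
that fixes $x$ and $z$ and sends $y$ to $x$. It is a retraction onto the
subalgebra $\alg U$ generated by $x$ and $z$. For $u\in U$, put
$F_u=\{a\in F:\bar a=u\}$.

\begin{definition}
A \emph{derivation at} $u\in U$ is a map $h\colon F_u\to\{0,1\}$ such that
$h(u)=0$ and
\begin{equation}\label{eq:leibniz}
h\bigl(t(a_1,\dots,a_n)\bigr)=\sum_{i=1}^n
h\bigl(t(\bar a_1,\dots,\bar a_{i-1},a_i,\bar a_{i+1},\dots,\bar a_n)\bigr)
\end{equation}
for all terms $t$ and all $a_1,\dots,a_n\in F$ with $t(a_1,\dots,a_n)\in F_u$.
The derivations at $u$ form a semilattice $H_u$ under pointwise addition.
\end{definition}

\begin{lemma}\label{both}
The semilattice $H_x$ is non-trivial, and $H_z$ is trivial.
\end{lemma}

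\begin{proof}
We write the elements of $F$ as terms $a(x,y,z)$. If $a\in F_x$, then
$a(x,x,z)=x$ is an identity of $\var V$, so $a$ is idempotent. We may therefore
define $h(a)=\chi(a(x,y,x))$ on $F_x$, with $\chi$ as in Lemma~\ref{chi}. Then
$h(x)=0$ and $h(y)=1$, and \eqref{eq:leibniz} is just \eqref{eq:chi} for the
idempotent term
\[
s(x,y_1,\dots,y_n)=t\bigl(a_1(x,y_1,x),\dots,a_n(x,y_n,x)\bigr).
\]
So $h$ is a non-zero element of $H_x$.

If $a\in F_z$, then $a(x,x,z)=z$ is an identity of $\var V$, so also
$a(y,y,z)=z$. For $h\in H_z$, \eqref{eq:leibniz} gives
\[
0=h(a(y,y,z))=h(a(y,x,z))+h(a(x,y,z))+h(a(x,x,z)).
\]
The middle summand is $h(a)$, so $h(a)=0$.
\end{proof}

We now let the terms act through their partial derivatives. The construction is
a semilattice analogue of the linear description of operations on the blocks of
an abelian congruence, cf.~\cite[Chapter~9]{FM}.

\begin{lemma}\label{tangent}
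For every semilattice $N$, the bundle $A=\dot\bigcup_{u\in U}\Hom(H_u,N)$ is
compatible in $\var V$.
\end{lemma}

\begin{proof}
Let $t$ be an $n$-ary term, let $\vec u=(u_1,\dots,u_n)\in U^n$, and put
$v=t(\vec u)$. The \emph{translations} of $t$ at $\vec u$ are the maps
\[
t_i\colon F_{u_i}\to F_v,\qquad a\mapsto t(u_1,\dots,u_{i-1},a,u_{i+1},\dots,u_n).
\]

If $h\in H_v$, then $h\circ t_i\in H_{u_i}$. Indeed, $h(t_i(u_i))=h(v)=0$. Given
$s(b_1,\dots,b_m)\in F_{u_i}$, apply \eqref{eq:leibniz} to
\[
h\bigl(t(u_1,\dots,u_{i-1},s(b_1,\dots,b_m),u_{i+1},\dots,u_n)\bigr),
\]
regarding the $b_j$ and the $u_k$, $k\ne i$, as the arguments of one composite
term. The summand belonging to each $u_k$ is $h(v)=0$, and what remains is
\eqref{eq:leibniz} for $h\circ t_i$ and $s(b_1,\dots,b_m)$.

Hence we can define an $n$-ary operation $t^*$ on $A$ as follows. For
$\alpha=(\alpha_1,\dots,\alpha_n)$ with $\alpha_i\in\Hom(H_{u_i},N)$, let
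\begin{equation}\label{eq:action}
t^*(\alpha)(h)=\sum_{i=1}^n\alpha_i(h\circ t_i)\qquad(h\in H_v).
\end{equation}
The right side is a homomorphism in $h$, so $t^*(\alpha)\in\Hom(H_v,N)$. It is
also additive in $\alpha$, so $t^*$ preserves the relation of the bundle. Terms
that are equal in $\var V$ have the same translations, and so give the same
operation. It remains to check that $t\mapsto t^*$ respects projections and
composition, for then the $t^*$ are the term operations of an algebra of
$\var V$ on $A$.

If $t$ is the $k$-th variable, then $h\circ t_k=h$ and $h\circ t_i=0$ for
$i\ne k$, so $t^*(\alpha)=\alpha_k$.

Let $t=f(s^1,\dots,s^m)$ with $n$-ary terms $s^j$. Write $s^j_i$ for the
translations of $s^j$ at $\vec u$, and $f_j$ for those of $f$ at
$(s^1(\vec u),\dots,s^m(\vec u))$. Since $t_i(a)=f(s^1_i(a),\dots,s^m_i(a))$,
formula \eqref{eq:leibniz} yields the chain rule
\[
h\circ t_i=\sum_{j=1}^m h\circ f_j\circ s^j_i .
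\]
As the $\alpha_i$ are homomorphisms, we conclude that
\begin{align*}
t^*(\alpha)(h)&=\sum_{j=1}^m\sum_{i=1}^n\alpha_i(h\circ f_j\circ s^j_i)
=\sum_{j=1}^m (s^j)^*(\alpha)(h\circ f_j)\\
&=f^*\bigl((s^1)^*(\alpha),\dots,(s^m)^*(\alpha)\bigr)(h).
\end{align*}
Nullary symbols are covered by reading an empty sum as $0$.
\end{proof}

\section{Primeness of the Hobby-McKenzie filter}

\begin{theorem}\label{main}
If $\var V_1$ and $\var V_2$ are non-Hobby-McKenzie varieties of disjoint
signatures, then $\var V_1\vee\var V_2$ is non-Hobby-McKenzie. Thus the
Hobby-McKenzie filter is a prime filter of $\LL$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{swindle} to the set of all non-trivial semilattices $H_u$ that
arise from $\var V_1$ or from $\var V_2$, and let $N$ be the result. Choose an
infinite cardinal $\kappa$ at least as large as both signatures. Let $G$ be the
bundle consisting of $\kappa$ copies of $N$ and $\kappa$ trivial components. We
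show that $G$ is compatible in each $\var V\in\{\var V_1,\var V_2\}$.

Let $\alg A\in\var V$ be the algebra given by Lemma~\ref{tangent}. Its bundle has
$|U|\le\kappa$ components. The component $\Hom(H_u,N)$ is trivial if $H_u$ is
trivial, and is isomorphic to $N$ otherwise. Both cases occur, by
Lemma~\ref{both}. Since $\var V$ is non-trivial, its free algebra $\alg D$ on
$\kappa$ generators has $\kappa$ elements. The semilattices
$\Hom(H_u,N)\times\{d\}$, where $u\in U$ and $d\in D$, form a bundle that is
compatible in $\alg A\times\alg D$ and isomorphic to $G$.

Transporting the operations along these isomorphisms, we obtain on $G$ an algebra
of $\var V_1$ and an algebra of $\var V_2$, and $G$ is compatible in both. So $G$
is compatible in $\var V_1\vee\var V_2$, and Lemma~\ref{easy} completes the
proof.
\end{proof}

We close by comparing $G$ with the structures of~\cite{BGMZ2}; this is not needed
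for the theorem. Lemma~\ref{easy} and the proof above show that a variety is
non-Hobby-McKenzie exactly when it has a compatible bundle with a non-trivial
component. Lemma~5.1 and Corollary~5.2 of~\cite{BGMZ2} assert that all components
can be taken to be powers of the two-element semilattice, that is, power sets
under union. This stronger statement is false.

\begin{proposition}\label{counter}
Let $\var V$ be generated by the algebra $(\{0,1,2\};\vee,l,r,q)$, where $\vee$
is the maximum and the unary operations $l$, $r$, $q$ send $(0,1,2)$ to
$(0,0,2)$, $(0,2,2)$, $(0,1,1)$, respectively. Then $\var V$ is
non-Hobby-McKenzie, but a compatible bundle in $\var V$ whose components are all
power sets has only trivial components.
\end{proposition}

\begin{proof}
The three-element chain is a compatible bundle with one component, so $\var V$ is
non-Hobby-McKenzie by Lemma~\ref{easy}. The following identities hold in
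$\var V$:
\begin{gather*}
l(l(x))=r(l(x))=l(x),\qquad l(r(x))=r(r(x))=r(x),\\
x=l(x)\vee q(r(x)),\qquad l(x)\vee x=x,\qquad x\vee r(x)=r(x),\\
l(x\vee q(y))=l(x),\qquad r(x\vee q(y))=r(x)\vee r(y).
\end{gather*}
Suppose that a compatible bundle has two distinct elements in one component.
Since $x=l(x)\vee q(r(x))$, one of $l$ and $r$ separates them. So some component
$M$ contains distinct elements $e,e'$ that are fixed by both $l$ and $r$. Their
sum is also fixed, so we may assume that $e<e'$ in the order of $(M;+)$. The
operations $l$, $r$ and $\vee$ fix $e$, hence preserve $M$. Moreover, for
$a,b\in M$,
\[
a\vee b=(a\vee b)+(b\vee a)=(a+b)\vee(b+a)=a+b .
\]
In particular, $l(a)\le a\le r(a)$ on $M$.

The element $m=e\vee q(e')$ lies in the component of $e\vee q(e)=e$, which is
$M$. We have $l(m)=e$ and $r(m)=e'\neq r(e)$, so $e<m\le e'$. If $M$ were a power
set, then $m'=e'\setminus m$ would satisfy $m+m'=e'$ and $e+m'<e'$. This would
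give
\[
e'=l(e')=l(m)+l(m')\le e+m'<e',
\]
a contradiction.
\end{proof}

The step that fails in the proof of \cite[Lemma~5.1]{BGMZ2} is the assertion,
made just before Claim~4, that a certain set of operations is a clone. A
non-constant coordinate function of such an operation must be a meet that uses at
most one coordinate of each argument, and this property is lost when two
arguments are identified. In our notation, identifying arguments requires
$\alpha(h)+\alpha(h')=\alpha(h+h')$. This is why Lemma~\ref{tangent} uses
$\Hom(H_u,N)$ and not the full power $N^{H_u}$.

\end{document}
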